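\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{mathrsfs,amssymb,amsmath,amsthm,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[($\Omega$) and (P$\Omega$) for kernels of convolution operators]{A short proof of the equivalence of ($\Omega$) and (P$\Omega$) for kernels of convolution operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Debrouwere and Kalmes showed that, for a surjective convolution operator, the condition ($\Omega$) for the smooth kernel corresponds to the condition (P$\Omega$) for the distributional kernel. We give a short proof of their theorem. It rests on the open mapping theorem and one Fourier series, and makes no use of the derived projective limit functor. The argument needs only surjectivity on smooth functions, in both directions. As a by-product, we find a convolution operator on a half-space that is surjective on smooth functions and whose smooth kernel fails ($\Omega$). This answers a question of the same authors.
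\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with two linear topological invariants of the solution spaces of a homogeneous convolution equation. Throughout, we fix $\mu\in\E'(\R^d)$ and open sets $X_1,X_2\subseteq\R^d$ with
\begin{equation}\label{sets}
X_2-\supp\mu\subseteq X_1 .
\end{equation}
Convolution with $\mu$ then defines continuous linear maps
\begin{gather}
\E(X_1)\to\E(X_2),\quad f\mapsto\mu\ast f,\label{map-E}\\
\D'(X_1)\to\D'(X_2),\quad f\mapsto\mu\ast f,\label{map-D}
\end{gather}
whose kernels, with the relative topologies, we call $\E_\mu$ and $\D'_\mu$. When one of these maps is surjective, it is natural to ask whether it stays so in the presence of a distributional parameter. By results of Vogt \cite{Vogt} and of Bonet and Doma\'nski \cite{BD}, this is governed by the condition ($\Omega$) for $\E_\mu$ and by the condition (P$\Omega$) for $\D'_\mu$, respectively. Debrouwere and Kalmes linked the two conditions as follows.

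\begin{theorem}[{\cite[Theorem 1.2]{DK}}]\label{thm-DK}\mbox{}
\begin{itemize}
\item[$(i)$] If \eqref{map-E} is surjective and $\D'_\mu$ has (P$\Omega$), then $\E_\mu$ has ($\Omega$).
\item[$(ii)$] If \eqref{map-D} is surjective and $\E_\mu$ has ($\Omega$), then $\D'_\mu$ has (P$\Omega$).
\end{itemize}
\end{theorem}

The proof in \cite{DK} combines regularization with the theory of the functor $\operatorname{Proj}^1$ \cite{Wengenroth}. A fundamental solution and a long exact sequence turn surjectivity into the vanishing of $\operatorname{Proj}^1$ for two spectra of local solution spaces. The Mittag-Leffler lemma then serves to localize ($\Omega$), and the distributional spectrum is shown to be strongly reduced. Finally, in $(ii)$, the error made by regularizing is controlled through the characterization of $\operatorname{Proj}^1=0$ for spectra of (DFS)-spaces. The subsequent articles \cite{DK-Runge,DK-shift} develop these methods further for differential operators. We know of no other proof of Theorem \ref{thm-DK}.

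Our purpose is to show that none of this machinery is needed. We prove the following statement directly.

\begin{theorem}\label{main}
Let \eqref{map-E} be surjective. Then $\E_\mu$ has ($\Omega$) if and only if $\D'_\mu$ has (P$\Omega$).
\end{theorem}

\noindent Theorem \ref{main} contains both parts of Theorem \ref{thm-DK}, because \eqref{map-E} is surjective whenever \eqref{map-D} is. This classical fact, recalled in Proposition \ref{classical}$(i)$, is also used in \cite{DK}.

The proof is built on an identity
\begin{equation}\label{identity}
\delta=\sum_{\nu\in\Z^d}\chi_\nu\ast\chi_\nu,\qquad \chi_\nu(x)=e^{i\nu\cdot x}\chi(x),
\end{equation}
in which $\chi$ is a test function with small support. If $f$ is a distributional solution, the functions $\chi_\nu\ast f$ are smooth solutions of polynomial growth in $\nu$. Condition ($\Omega$) approximates them, with summable errors, by solutions $g_\nu$ that have polynomial growth on a much larger set. The second factor in \eqref{identity} absorbs any such growth, so $\sum\chi_\nu\ast g_\nu$ converges as a distribution. This sum is the approximation of $f$ that (P$\Omega$) requires. Since \eqref{identity} is exact, there is no regularization error to control.

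Decompositions like \eqref{identity} are standard in time-frequency analysis \cite{DGM,Groechenig}, and have been applied to the structure of spaces of smooth functions and distributions in \cite{BDN,DN}. The idea of playing the parameter in ($\Omega$) or (P$\Omega$) against the polynomial cost of smoothing comes from \cite{DK}. In particular, our passage from (P$\Omega$) to ($\Omega$) is the regularization argument of that article, with the partial sums of \eqref{identity} as mollifiers. The converse passage is in the spirit of the principle that estimates of H\"older type imply regularity \cite{John,UU}.

Section \ref{sect-prelim} collects the definitions and establishes \eqref{identity}. Theorem \ref{main} is proved in Section \ref{sect-main}. Section \ref{sect-surj} is a supplement, in which we deduce that the conditions of Theorem \ref{main} force \eqref{map-D} to be surjective and answer \cite[Problem 4.11$(ii)$]{DK} in the negative.

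\section{Preliminaries}\label{sect-prelim}

For basic functional analysis we refer to \cite{MV}. We write $\N=\{0,1,\ldots\}$ and $\br{\xi}=1+|\xi|$, and $B(0,r)$ is the open ball of radius $r$ about $0$ in $\R^d$. Restriction maps and other spectral maps are suppressed.

\subsection{The conditions ($\Omega$) and (P$\Omega$)}
A Fr\'echet space has ($\Omega$) \cite{MV} if
\[
\forall U\ \exists V\ \forall W\ \exists C,s>0\ \forall\eps\in(0,1):\quad V\subseteq\eps U+C\eps^{-s}W,
\]
where $U,V,W$ run through its absolutely convex neighborhoods of $0$.

Let $Z$ be the projective limit of a spectrum $(Z_n)_{n\in\N}$ of (DFS)-spaces that is reduced, meaning that $Z$ has dense image in each $Z_n$. Then $Z$ has (P$\Omega$) \cite{BD} if
\[
\begin{gathered}
\forall n\ \exists m\ge n\ \forall k\ge m\ \exists B_n\ \forall B_m\ \exists B_k\ \exists C,s>0\ \forall\eps\in(0,1):\\
B_m\subseteq\eps B_n+C\eps^{-s}B_k,
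\end{gathered}
\]
where $B_n,B_m,B_k$ run through the absolutely convex bounded subsets of $Z_n,Z_m,Z_k$. This is the formulation of \cite[Section 2.3]{DK}. It does not depend on which reduced, or even strongly reduced, spectrum represents $Z$ \cite[Proposition 3.3.8]{Wengenroth}.

\subsection{Local Sobolev norms}
For $K\subseteq\R^d$ compact, $\D(K)$ is the Fr\'echet space of test functions supported in $K$. Its topology is given by the norms $\|\varphi\|_{H^t}=\|\br{\cdot}^t\widehat\varphi\|_{L^2}$, $t\in\R$, where $\widehat\varphi(\xi)=\int\varphi(x)e^{-ix\cdot\xi}\,{\rm d}x$. Its strong dual $\D'(K)$ is a (DFS)-space. For $f\in\D'(K)$ and $t\in\R$ put
\[
\|f\|_{K,t}=\sup\{|\br{f,\varphi}| \mid \varphi\in\D(K),\ \|\varphi\|_{H^{-t}}\le1\}\in[0,\infty].
\]
This quantity increases with $K$ and with $t$. The $f$ for which it is finite form a Banach space that is continuously embedded in $\D'(K)$. By the Banach--Steinhaus theorem, each bounded subset of $\D'(K)$ is bounded for $\|\cdot\|_{K,t}$ for some $t\le0$. By Sobolev's lemma, the seminorms $\|\cdot\|_{K,t}$ with $K\subseteq X_1$ and $t\in\N$ generate the topology of $\E(X_1)$.

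\subsection{Convolution operators}
Let $K,L$ be compact with $K+B(0,r)\subseteq L$ and let $\chi\in\D(B(0,r))$. For $f\in\D'(L)$ we define $\chi\ast f\in\D'(K)$ by $\br{\chi\ast f,\varphi}=\br{f,\check\chi\ast\varphi}$, where $\check\chi(x)=\chi(-x)$. Here is the precise form of \eqref{identity}.

\begin{lemma}\label{lem-dec}
Let $0<r\le1$. There are $\chi_\nu\in\D(B(0,r))$, $\nu\in\Z^d$, such that the operators $T_\nu f=\chi_\nu\ast f$ have the following properties for all compact $K,L\subseteq\R^d$ and all $f\in\D'(L)$.
\begin{itemize}
\item[$(i)$] If $K+B(0,r)\subseteq L$ and $a,b\in\R$, then $\|T_\nu f\|_{K,a}\le C\br{\nu}^{a-b}\|f\|_{L,b}$ with $C$ independent of $\nu$ and $f$.
\item[$(ii)$] If $K+B(0,2r)\subseteq L$, then $f=\sum_\nu T_\nu^2f$ weakly in $\D'(K)$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a real and even $\chi\in\D(B(0,r))$ with $\int\chi^2=(2\pi)^{-d}$, and put $\chi_\nu(x)=e^{i\nu\cdot x}\chi(x)$. The transpose of $T_\nu$ is $T_{-\nu}$. We have $\widehat{\chi_\nu}(\xi)=\widehat\chi(\xi-\nu)$ and $\br{\xi}^{a-b}\le\br{\nu}^{a-b}\br{\xi-\nu}^{|a-b|}$. Since $\widehat\chi$ decreases rapidly, it follows that
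\begin{equation}\label{global}
\|T_\nu\varphi\|_{H^{-b}}\le C\br{\nu}^{a-b}\|\varphi\|_{H^{-a}},\qquad\varphi\in\D(\R^d).
\end{equation}
Transposition gives $(i)$.

For $(ii)$, let $\varphi\in\D(K)$ and $x\in\R^d$. The function $F(y)=(\chi\ast\chi)(y)\varphi(x-y)$ is smooth and supported in $(-\pi,\pi)^d$. Evaluating its Fourier series at $0$, and using $(\chi_\nu\ast\chi_\nu)(y)=e^{i\nu\cdot y}(\chi\ast\chi)(y)$, we get
\[
\varphi(x)=(2\pi)^dF(0)=\sum_\nu\int e^{i\nu\cdot y}F(y)\,{\rm d}y=\sum_\nu T_\nu^2\varphi(x).
\]
By \eqref{global} with $a=b-d-1$, the last series converges in $\D(L)$. Now apply $f$.
\end{proof}

We also record two classical results of Ehrenpreis \cite{Ehrenpreis} and H\"ormander \cite[Theorem 16.5.7, Proposition 16.5.12 and Corollary 16.5.19]{Hoermander}. Neither enters the proof of Theorem \ref{main}. The first only serves to compare its hypothesis with that of Theorem \ref{thm-DK}$(ii)$, and the second is used in Section \ref{sect-surj}.

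\begin{proposition}\label{classical}\mbox{}
\begin{itemize}
\item[$(i)$] If \eqref{map-D} is surjective, then so is \eqref{map-E}.
\item[$(ii)$] If \eqref{map-E} is surjective and $X_2\neq\emptyset$, then $\mu\ast G=\delta$ for some $G\in\D'(\R^d)$.
\end{itemize}
\end{proposition}

\section{Equivalence of ($\Omega$) and (P$\Omega$) by frequency decomposition}\label{sect-main}

In this section we assume that \eqref{map-E} is surjective and prove Theorem \ref{main}. Given $n\in\N$ and a compact set $K_n\subseteq X_1$, we abbreviate $\|\cdot\|_{n,t}=\|\cdot\|_{K_n,t}$ and $\|\cdot\|_n=\|\cdot\|_{n,n}$, and put
\begin{align*}
D_n&=\text{the closure of $\D'_\mu$ in $\D'(K_n)$},\\
E_n&=\text{the set of $\|\cdot\|_n$-limits in $\D'(K_n)$ of sequences from $\E_\mu$}.
\end{align*}
Clearly $E_n\subseteq D_n$. If the sets $K_n$ grow fast enough, smoothing leads back from the spaces $D_n$ to the spaces $E_n$. This is our only use of surjectivity.

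\begin{lemma}\label{lem-smooth}
There are compact sets $K_n$ with union $X_1$ and numbers $1\ge r_0\ge r_1\ge\cdots>0$ such that, for all $n\in\N$, we have $K_n+B(0,r_n)\subseteq K_{n+1}$ and
\[
\chi\ast D_{n+1}\subseteq E_n,\qquad\chi\in\D(B(0,r_n)).
\]
\end{lemma}

\begin{proof}
Take any compact $K_0\subseteq X_1$, and suppose that $K_n$ has been chosen. By the open mapping theorem, $\{\mu\ast h\mid h\in\E(X_1),\ \|h\|_n\le1\}$ is a neighborhood of $0$ in $\E(X_2)$. It therefore contains all functions in $\E(X_2)$ that vanish on a certain open set $Y\Subset X_2$. Consequently,
\begin{equation}\label{runge}
u\in\E(X_1),\quad\mu\ast u=0\text{ on }Y\quad\Longrightarrow\quad u\in E_n.
\end{equation}
Indeed, for $j\ge1$ there is $h_j\in\E(X_1)$ with $\|h_j\|_n\le1$ and $\mu\ast h_j=j\,\mu\ast u$, and then $u-h_j/j\in\E_\mu$.

Choose $r_n$ so small that $Y_n=Y+B(0,r_n)\Subset X_2$ and $K_n+B(0,r_n)\Subset X_1$. By \eqref{sets}, some compact $K_{n+1}\subseteq X_1$ contains both $K_n+B(0,r_n)$ and $Y_n-\supp\mu$. We are free to shrink $r_n$ and to enlarge $K_{n+1}$, so we can arrange that the $r_n$ decrease from $r_0\le 1$ and that the $K_n$ cover $X_1$.

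Let $f\in D_{n+1}$, and extend it to a distribution on $\R^d$ by the Hahn--Banach theorem. For $\varphi\in\D(Y_n)$, the function $\check\mu\ast\varphi\in\D(K_{n+1})$ is annihilated by $\D'_\mu$, hence by $f$. Thus $\mu\ast f=0$ on $Y_n$, and \eqref{runge} applies to $u=\chi\ast f$.
\end{proof}

Fix such $K_n$ and $r_n$. The $\|\cdot\|_n$ form an increasing fundamental sequence of seminorms on $\E_\mu$. The $D_n$ are (DFS)-spaces, being closed subspaces of such spaces. Since $\D'_\mu$ is closed in $\D'(X_1)$, it is their projective limit, and this spectrum is reduced by construction.

We write $\lesssim$ for an inequality up to a constant that does not depend on $\eps$, $\nu$ or the distributions involved. In the definitions of ($\Omega$) and (P$\Omega$), such a constant in front of $\eps$ can be removed by rescaling $\eps$. Hence ($\Omega$) for $\E_\mu$ reads
\begin{equation}\label{Om}
\begin{gathered}
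\forall n\ \exists m\ge n\ \forall k\ge m\ \exists s>0\\
\forall f\in E_m\text{ with }\|f\|_m\le1\ \ \forall\eps\in(0,1)\ \ \exists g\in E_k:\\
\|f-g\|_n\lesssim\eps,\qquad\|g\|_k\lesssim\eps^{-s}.
\end{gathered}
\end{equation}
It makes no difference here to require $f,g\in\E_\mu$, because we may move $f$ by $\eps$ in $\|\cdot\|_m$ and $g$ by $\eps$ in $\|\cdot\|_k$. Likewise, (P$\Omega$) for $\D'_\mu$ reads
\begin{equation}\label{POm}
\begin{gathered}
\forall n\ \exists m\ge n\ \forall k\ge m\ \exists a\le0\ \forall b\le0\ \exists c\le0,\ s>0\\
\forall f\in D_m\text{ with }\|f\|_{m,b}\le1\ \ \forall\eps\in(0,1)\ \ \exists g\in D_k:\\
\|f-g\|_{n,a}\lesssim\eps,\qquad\|g\|_{k,c}\lesssim\eps^{-s}.
\end{gathered}
\end{equation}
In both conditions $m$ may be increased at will.

\begin{proof}[Proof of Theorem \ref{main}]
In each direction, once $k$ is given, we take the operators $T_\nu$ of Lemma \ref{lem-dec} with $r=r_{k+1}$. For $j\le k+1$ and $t,t'\in\R$, the two lemmas give
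\begin{equation}\label{T}
T_\nu(D_{j+1})\subseteq E_j\subseteq D_j,\qquad\|T_\nu u\|_{j,t}\lesssim\br{\nu}^{t-t'}\|u\|_{j+1,t'}.
\end{equation}

\eqref{Om} $\Rightarrow$ \eqref{POm}. Given $n$, let $m\ge n+1$ be provided by \eqref{Om} for $n+1$. We verify \eqref{POm} with $m+1$ in place of $m$ and with $a=0$. Let $k\ge m+1$ and $b\le0$. Take $s$ from \eqref{Om} for $k+1$, and put
\[
q=m-b+d+1,\qquad c=-(s+1)q.
\]
Let $f\in D_{m+1}$ with $\|f\|_{m+1,b}\le1$, and let $\eps\in(0,1)$. By \eqref{T}, we have $T_\nu f\in E_m$ and $\|T_\nu f\|_m\lesssim\br{\nu}^{q-d-1}$. Divide $T_\nu f$ by this bound and apply \eqref{Om} with $\eps\br{\nu}^{-q}$ in place of $\eps$. This yields $g_\nu\in E_{k+1}$ with
\[
\|T_\nu f-g_\nu\|_{n+1,0}\lesssim\eps\br{\nu}^{-d-1},\qquad\|g_\nu\|_{k+1,0}\lesssim\eps^{-s}\br{\nu}^{-c-d-1}.
\]
By \eqref{T} again, $T_\nu g_\nu\in D_k$ and $\|T_\nu g_\nu\|_{k,c}\lesssim\eps^{-s}\br{\nu}^{-d-1}$. So the series
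\[
g=\sum_\nu T_\nu g_\nu
\]
converges in $D_k$, and $\|g\|_{k,c}\lesssim\eps^{-s}$. As $m+1\ge n+2$, Lemma \ref{lem-dec}$(ii)$ and \eqref{T} give
\[
\|f-g\|_{n,0}\le\sum_\nu\|T_\nu(T_\nu f-g_\nu)\|_{n,0}\lesssim\sum_\nu\|T_\nu f-g_\nu\|_{n+1,0}\lesssim\eps .
\]

\eqref{POm} $\Rightarrow$ \eqref{Om}. Given $n$, let $m\ge n+d+1$ be provided by \eqref{POm} for $n+2$. Let $k\ge m$, and take $a,c,s$ from \eqref{POm} for $k+2$ and $b=0$. Let $f\in E_m$ with $\|f\|_m\le1$, let $\eps\in(0,1)$, and put $\eta=\eps^{n-a+d+1}$. There is $h\in D_{k+2}$ with $\|f-h\|_{n+2,a}\lesssim\eta$ and $\|h\|_{k+2,c}\lesssim\eta^{-s}$. The sum
\[
g=\sum_{\br{\nu}\le1/\eps}T_\nu^2h
\]
has $\lesssim\eps^{-d}$ terms. By \eqref{T}, it belongs to $E_k$ and satisfies $\|g\|_k\lesssim\eps^{c-k-d}\eta^{-s}$, which is a fixed negative power of $\eps$. Finally, Lemma \ref{lem-dec}$(ii)$ and \eqref{T} give
\begin{align*}
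\|f-g\|_n&\le\sum_{\br{\nu}\le1/\eps}\|T_\nu^2(f-h)\|_n+\sum_{\br{\nu}>1/\eps}\|T_\nu^2f\|_n\\
&\lesssim\eps^{a-n-d}\eta+\sum_{\br{\nu}>1/\eps}\br{\nu}^{n-m}\lesssim\eps.\qedhere
\end{align*}
\end{proof}

\section{The condition ($\Omega$) and surjectivity on distributions}\label{sect-surj}

We obtained \eqref{POm} from ($\Omega$) with $a=0$ for every $k$. The usual successive approximation now shows that the surjectivity of \eqref{map-D}, a hypothesis in Theorem \ref{thm-DK}$(ii)$, can be turned into a conclusion.

\begin{theorem}\label{thm-surj}
The following are equivalent:
\begin{itemize}
\item[$(i)$] The map \eqref{map-E} is surjective and $\E_\mu$ has ($\Omega$).
\item[$(ii)$] The map \eqref{map-D} is surjective and $\D'_\mu$ has (P$\Omega$).
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{main} and Proposition \ref{classical}$(i)$, it only remains to deduce the surjectivity of \eqref{map-D} from $(i)$. We may assume $X_2\ne\emptyset$, and we keep the notation of Section \ref{sect-main}. Since \eqref{POm} holds with $a=0$, there are $m_0<m_1<\cdots$ such that each element of $D_{m_n}$ is a $\|\cdot\|_{n,0}$-limit of elements of $D_{m_{n+1}}$. Moreover, for the sets $Y_n$ from the proof of Lemma \ref{lem-smooth},
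\begin{equation}\label{local}
f\in\D'(\R^d),\quad\mu\ast f=0\text{ on }Y_n\quad\Longrightarrow\quad f\in D_n,
\end{equation}
because the mollifications of $f$ eventually lie in $E_n$ by \eqref{runge}, and $D_n$ is closed.

Let $v\in\D'(X_2)$. Choose $\psi_n\in\D(X_2)$ with $\psi_n=1$ on $Y_{m_0}\cup\cdots\cup Y_{m_n}$, and such that $\psi_n=1$ on any given compact subset of $X_2$ for large $n$. With $G$ as in Proposition \ref{classical}$(ii)$, put $u_n=G\ast(\psi_nv)$. Then $u_n-u_{n+1}\in D_{m_n}$ by \eqref{local}. Starting from $z_0=0$, we can therefore choose $z_n\in D_{m_n}$ recursively with
\[
\|(u_n-u_{n+1}+z_n)-z_{n+1}\|_{n,0}\le2^{-n}.
\]
For each $j$ the sequence $(u_n+z_n)_{n\ge j}$ converges in $\D'(K_j)$, and the limits define some $u\in\D'(X_1)$. If $\varphi\in\D(X_2)$ and $n$ is large, then $\br{z_n,\check\mu\ast\varphi}=0$ and $\br{u_n,\check\mu\ast\varphi}=\br{v,\varphi}$. Hence $\mu\ast u=v$.
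\end{proof}

\begin{remark}
For differential operators, statements $(i)$ and $(ii)$ are characterized in \cite[Theorem 1.1]{DK-shift} by two different conditions on shifted fundamental solutions. It is noted there that these conditions agree when \eqref{map-D} is surjective. Theorem \ref{thm-surj} shows that they always agree.
\end{remark}

We close with the question raised in \cite[Problem 4.11$(ii)$]{DK}. Let $\mu$ be invertible, that is, let it have a fundamental solution in $\D'(\R^d)$. Let $X_1$ be convex and $X_2=\{x\in\R^d\mid x-\supp\mu\subseteq X_1\}$. Then \eqref{map-E} is surjective \cite[Section 16.5]{Hoermander}, and the question is whether $\E_\mu$ must have ($\Omega$).

\begin{example}
Let $d\ge2$, let $\mu$ be the surface measure of the unit sphere, and let $X_1=\{x_d>0\}$, so that $X_2=\{x_d>1\}$. Then $\mu$ is invertible but \eqref{map-D} is not surjective. As pointed out in \cite[Section 4.3]{DK}, this follows from \cite[Theorem 16.3.20 and Proposition 16.5.14]{Hoermander}. By Theorem \ref{thm-surj}, $\E_\mu$ does not have ($\Omega$).
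\end{example}

\noindent Part $(i)$ of the same problem, in which \eqref{map-D} is assumed to be surjective, is not decided by our results.

\end{document}
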